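\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Prop}{\mathsf{P}}

\title{Blocks, chains, and the $u$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a field of characteristic not 2 with finite $u$-invariant, and let $L/F$ be an extension of degree $n$. Leep proved in 1984 that $u(L) \leq \frac{n+1}{2} u(F)$, and equality is known to occur in each degree $n \leq 3$. We show that it occurs in no other degree. More precisely, we prove that
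\[ u(L) \leq \frac{n+1}{2}\, u(F) - \frac{1}{n} \left\lfloor \frac{(n-1)^2}{8} \right\rfloor. \]

We also improve Leep's bound for linear spaces on an intersection of $r \geq 3$ quadrics: any $r$ quadratic forms over $F$ in $N$ variables vanish on a common subspace of dimension at least $N/r - O(N^{3/4})$. This covers almost the whole range in which the variety of such subspaces is Fano.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} Let $F$ be a field of characteristic not 2. Its $u$-invariant $u(F)$ is the supremum of the dimensions of the anisotropic quadratic forms over $F$. We assume throughout that $u(F)$ is finite, and ask how large $u(L)$ can be when $L/F$ is a finite extension.

For finite fields, $p$-adic fields and totally imaginary number fields, the $u$-invariant does not change in finite extensions. In general it can increase, and no upper bound for $u(L)$ in terms of $u(F)$ alone is known. This is one of the obstacles to computing $u$-invariants of function fields, since $u(F(t)) \geq 2u(L)$ for every simple finite extension $L/F$. Results on function fields are therefore often stated in terms of a `strong' $u$-invariant, in which control of all finite extensions is part of the definition \cite{HHK09, BDM25}. We refer to \cite[\S XIII.6]{Lam05} for a discussion of the open problems in this area.

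Elman and Lam \cite{EL73} showed that $u(L) \leq \frac{3}{2} u(F)$ for a quadratic extension. Leep extended this to all degrees \cite{Lee84}.
\begin{theorem}[Leep]\label{introthm_leep}
    If $L/F$ is an extension of degree $n$, then $u(L) \leq \frac{n+1}{2} u(F)$.
\end{theorem}
This raises the question: in which degrees $n$ is the bound attained? The following is known.
\begin{itemize}
    \item It is attained for $n = 1$, trivially, and for $n = 2, 3$ by examples of Leep and Merkurjev \cite{LM94}.
    \item It is not attained by an extension with a proper intermediate field, as one sees by applying the theorem twice. This says nothing about extensions of prime degree, or about a general extension of any degree.
\end{itemize}
As far as we know, the question has remained open for every $n \geq 4$, and Theorem \ref{introthm_leep} is the best published bound that applies to all extensions of degree $n$.

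Leep deduced Theorem \ref{introthm_leep} from a result about systems: $r$ quadratic forms over $F$ in $N$ variables vanish on a common subspace of dimension $m$ provided that
\begin{equation}\label{eqn_leep_subspaces}
    N > \frac{r(r+1)}{2}\, u(F) + (r+1)(m-1).
\end{equation}
Here there is a second question. For a general system, the variety of such subspaces has canonical bundle $\mathcal{O}(r(m+1) - N)$, so it is Fano when $N > r(m+1)$ \cite{DM98}. Fano varieties have rational points over finite fields \cite{Esn03} and over function fields of complex curves \cite{GHS03}. One may therefore ask whether the coefficient $r+1$ in (\ref{eqn_leep_subspaces}) can be replaced by $r$ over other fields too. Pairs of forms are special, because Amer's theorem \cite{Ame76} converts the problem into one about a single form over $F(t)$. Over a $p$-adic field this gives the coefficient $2$, since $u(F(t)) = 8$ \cite{PS10, Lee13}; see \cite{BCR26} for recent work on pairs over number fields. Amer's theorem does not extend to $r \geq 3$, and in that case we know of no improvement to the coefficient $r+1$ over any number field.

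\paragraph{Results of this paper.} Our main result answers the first question.
\begin{theorem}\label{introthm_main}
    If $L/F$ is an extension of degree $n$, then
    \[ u(L) \leq \frac{n+1}{2}\, u(F) - \frac{1}{n} \left\lfloor \frac{(n-1)^2}{8} \right\rfloor. \]
\end{theorem}
The correction term is zero for $n \leq 3$ and positive for $n \geq 4$. Together with the examples of \cite{LM94}, this gives:
\begin{corollary}\label{introcor_degrees}
    There exists an extension $L/F$ of degree $n$ with $u(L) = \frac{n+1}{2} u(F) < \infty$ if and only if $n \leq 3$.
\end{corollary}
For $n \geq 7$ the correction exceeds $\frac{1}{2}$, so even the integer part of Leep's bound is not attained. The table shows some values of our bound, with Leep's in brackets.
\[
\begin{array}{c|ccccc}
 & n = 4 & n = 5 & n = 7 & n = 11 & n = 101 \\ \hline
u(F) = 1 & 2 \; (2) & 2 \; (3) & 3 \; (4) & 4 \; (6) & 38 \; (51) \\
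u(F) = 2 & 4 \; (5) & 5 \; (6) & 7 \; (8) & 10 \; (12) & 89 \; (102) \\
u(F) = 4 & 9 \; (10) & 11 \; (12) & 15 \; (16) & 22 \; (24) & 191 \; (204)
\end{array}
\]
For example, since no field has $u$-invariant $5$ \cite[\S XI.6]{Lam05}, a quintic extension of a field with $u(F) = 2$ satisfies $u(L) \leq 4$.

When $F$ is quadratically closed, Theorem \ref{introthm_main} lowers the bound from about $n/2$ to about $3n/8$. In this case we can go further.
\begin{theorem}\label{introthm_quadratically_closed}
    If $F$ is quadratically closed and $L/F$ is an extension of degree $n$, then
    \[ u(L) \leq \left( 2 - \frac{\pi^2}{6} \right) n + \sqrt{n} + 2. \]
\end{theorem}
(The constant is $0.355\ldots$.) Finally, we answer the second question up to a term of lower order.
\begin{theorem}\label{introthm_subspaces}
    Let $r \geq 3$. Then any $r$ quadratic forms over $F$ in $N$ variables vanish on a common subspace of dimension at least
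    \[ \frac{N}{r} - u(F)^{1/4} N^{3/4} - r\, u(F). \]
\end{theorem}
There is no nonsingularity hypothesis. The theorem applies, with $u(F) = 4$, to all totally imaginary number fields and all $p$-adic fields.

We should say what these results leave open. The bound of Theorem \ref{introthm_main} is still linear in $n$. Its correction term does not grow with $u(F)$, so we do not exclude that, for fixed $n \geq 4$, the ratio $u(L)/u(F)$ comes arbitrarily close to $\frac{n+1}{2}$ when $u(F)$ is large. We also do not prove that the coefficient $1/r$ in Theorem \ref{introthm_subspaces} is optimal.

\paragraph{Methods.} Our arguments are refinements of Leep's, which we first recall. Write $u = u(F)$. To solve $c$ quadratic equations, it is enough to find a subspace of dimension $u+1$ on which $c-1$ of them vanish. This subspace is built one vector at a time, and each vector that is kept removes at most $c$ dimensions from the space in which the next one is sought. The $c$-th equation therefore costs $uc$ variables. A form of dimension $N$ over $L$ is a system of $n$ equations in $nN$ variables over $F$, and summing over $c \leq n$ gives Theorem \ref{introthm_leep}.

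This argument does not use the multiplication of $L$. To see how that can help, suppose that $F$ is quadratically closed and $\theta \in L$. The identity
\[ (x + y\theta)^2 + \theta z^2 = x^2 + (2xy + z^2)\theta + y^2 \theta^2 \qquad (x, y, z \in F) \]
shows that the binary form $\langle 1, \theta \rangle$ takes every value in $F + F\theta + F\theta^2$. Thus two variables over $L$ can dispose of three equations over $F$.

For a general field $F$ we use this observation as follows. At an intermediate stage of Leep's induction, the equations say that the value of a form $q$ over $L$ lies in a given $F$-subspace $U \leq L$. If $q(e) \notin U$ and $\mu \in U$ is nonzero, then the vectors $e$ and $(\mu / q(e)) e$ are independent over $F$ and orthogonal modulo $U$. We use the first at one stage of the induction and the second at the next stage. As they lie on one $L$-line, they cost $n$ variables together, in place of $c + (c-1)$. This is a saving whenever $(n+1)/2 < c < n$, and such an integer $c$ exists exactly when $n \geq 4$. To repeat the saving we need a supply of $L$-lines that split off orthogonally. The systems that occur in the induction are no longer defined over $L$, but we show that they keep an orthogonal summand which is.

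Theorem \ref{introthm_subspaces} comes from a different saving. We add many vectors at once, choosing them to form a chain of the kind found in Kronecker's classification of pencils. The conditions of orthogonality to the members of a chain are linearly dependent, and as a result each vector costs little more than $r$ variables.

\paragraph{Structure of this paper.} In \S \ref{sec_systems}, we fix our terminology and recall the proof of Leep's bound for systems. In \S \ref{sec_extensions}, we study the systems that arise from a finite extension, and prove Theorems \ref{introthm_main} and \ref{introthm_quadratically_closed}. In \S \ref{sec_linear_spaces}, which is independent of \S \ref{sec_extensions}, we prove Theorem \ref{introthm_subspaces}.

\section{Systems of quadratic forms}\label{sec_systems}

The material in this section is due to Leep \cite{Lee84}. We include the proofs because we will modify them later. In the rest of the paper, $F$ is a field of characteristic not 2 with $u = u(F) < \infty$. Vector spaces are finite-dimensional, and dimensions are taken over $F$ unless we indicate otherwise.

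\subsection{Residual systems}

A \emph{system of $c$ equations} is a map $Q : M \to P$ of the form $Q(x) = b(x,x)$, where $M$ and $P$ are $F$-vector spaces, $\dim P = c$, and $b : M \times M \to P$ is symmetric and $F$-bilinear. We usually denote the system by $M$, and call $\dim M$ its dimension. A \emph{zero} of $M$ is a nonzero vector $x \in M$ with $Q(x) = 0$. A subspace $W \leq M$ is \emph{isotropic} if $Q(W) = 0$, or equivalently if $b(W, W) = 0$. We write $M = M' \perp M''$ if $M = M' \oplus M''$ and $b(M', M'') = 0$.

Let $W \leq M$ be isotropic, and set $W^\perp = \{ x \in M \mid b(W, x) = 0 \}$. Then $W \leq W^\perp$, and $Q(x + w) = Q(x)$ for all $x \in W^\perp$ and $w \in W$. Therefore $Q$ induces a system of $c$ equations on
\[ M_W = W^\perp / W, \]
which we call the \emph{residual system}.
\begin{lemma}\label{lem_residual}
    Let $M$ be a system of $c$ equations, and let $W \leq M$ be isotropic. Then:
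    \begin{enumerate}
        \item We have $\dim M_W \geq \dim M - (c+1) \dim W$.
        \item If $W' \leq M_W$ is isotropic, then its pre-image in $W^\perp$ is an isotropic subspace of $M$ of dimension $\dim W + \dim W'$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The subspace $W^\perp$ is defined by $c \dim W$ linear equations, which gives (1). Part (2) follows from the definition of the residual system.
\end{proof}

\subsection{Leep's bound}

\begin{proposition}\label{prop_leep}
    Let $c \geq 0$ and $m \geq 1$. Then any system $M$ of $c$ equations with
    \[ \dim M > u \binom{c+1}{2} + (c+1)(m-1) \]
    has an isotropic subspace of dimension $m$.
\end{proposition}
\begin{proof}
    We use induction on $c$, the case $c = 0$ being clear. Let $c \geq 1$, and suppose first that $m = 1$. Choose a line $P' \leq P$. The composite $M \to P \to P/P'$ is a system of $c-1$ equations, and $\dim M > u\binom{c}{2} + cu$. By induction, it has an isotropic subspace $E$ of dimension $u+1$. Then $Q|_E$ takes values in $P'$, so it is a single quadratic form in $u+1$ variables, and has a zero.

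    For $m > 1$, induction on $m$ provides an isotropic subspace $W$ of dimension $m-1$. Lemma \ref{lem_residual}(1) shows that $\dim M_W > u \binom{c+1}{2}$, so $M_W$ has a zero. We conclude by Lemma \ref{lem_residual}(2).
\end{proof}

\section{The $u$-invariant of a finite extension}\label{sec_extensions}

In this section, we fix an extension $L/F$ of degree $n$. In \S \ref{subsec_blocks}, we repeat the argument of Proposition \ref{prop_leep}, keeping track of the part of each system that is defined over $L$. In \S \ref{subsec_double_step}, we show that two consecutive steps of this argument can be combined at a lower cost. The remaining subsections contain the proofs of Theorems \ref{introthm_main} and \ref{introthm_quadratically_closed}.

\subsection{Systems with blocks}\label{subsec_blocks}

By an \emph{$L$-system} of $c$ equations we mean a system $Q : M \to L/U$, where $U \leq L$ is an $F$-subspace of codimension $c$. The space $M$ is only required to be a vector space over $F$. If $U \leq U' \leq L$, then composing $Q$ with $L/U \to L/U'$ gives another $L$-system, which we denote by $M \bmod U'$.
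\begin{definition}
    Let $k \geq 1$. An $L$-system $Q : M \to L/U$ has $k$ blocks if there exist a decomposition $M = B \perp J$, an $L$-vector space structure on $B$ extending its $F$-vector space structure, and an anisotropic quadratic form $q : B \to L$ over $L$, such that $\dim_L B = k$ and $Q|_B = q \bmod U$.

    If $k \leq 0$, then we agree that every $L$-system has $k$ blocks.
\end{definition}
Since $q$ is anisotropic, every $L$-subspace of $B$ is an orthogonal summand of $(B, q)$. In particular, a system with $k$ blocks also has $k - 1$ blocks. It is clear that if $M$ has $k$ blocks, then so does $M \bmod U'$.
\begin{lemma}\label{lem_blocks_survive}
    Let $M$ be an $L$-system with $k$ blocks, and let $W \leq M$ be an isotropic subspace of dimension $m$. Then $M_W$ has $k - m$ blocks.
\end{lemma}
\begin{proof}
    We can assume that $k > m$. Write $M = B \perp J$ as in the definition. The projection of $W$ to $B$ is contained in an $L$-subspace $B''$ with $\dim_L B'' = m$. Let $B'$ be the orthogonal complement of $B''$ in $(B, q)$, and put $J' = B'' \perp J$. Then $M = B' \perp J'$ and $W \leq J'$. It follows that $M_W = B' \perp J'_W$, and we have $\dim_L B' = k - m$.
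\end{proof}
Given integers $c, k, D$ with $0 \leq c \leq n$ and $D \geq 0$, we write $\Prop(c, k, D)$ for the following assertion:
\begin{center}
    \emph{Every $L$-system of $c$ equations with $k$ blocks and of dimension $> D$ has a zero.}
\end{center}
The subspace $U$ is allowed to be any subspace of codimension $c$. Proposition \ref{prop_leep} shows that $\Prop(c, k, u\binom{c+1}{2})$ holds for every $k$.
\begin{lemma}\label{lem_greedy}
    Suppose that $\Prop(c, k, D)$ holds, and let $m \geq 1$. Then any $L$-system $M$ of $c$ equations with $k + m - 1$ blocks and with $\dim M > D + (c+1)(m-1)$ has an isotropic subspace of dimension $m$.
\end{lemma}
\begin{proof}
    By induction on $m$, there is an isotropic subspace $W$ of dimension $m - 1$. Lemmas \ref{lem_residual}(1) and \ref{lem_blocks_survive} show that $M_W$ has dimension $> D$ and has $k$ blocks. It therefore has a zero, and we apply Lemma \ref{lem_residual}(2).
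\end{proof}
\begin{lemma}\label{lem_single_step}
    Let $1 \leq c \leq n$. Then $\Prop(c-1, k, D)$ implies $\Prop(c, k + u, D + uc)$.
\end{lemma}
\begin{proof}
    Let $Q : M \to L/U$ be an $L$-system of $c$ equations with $k+u$ blocks and with $\dim M > D + uc$. Choose $U \leq U' \leq L$ with $\dim U'/U = 1$. By Lemma \ref{lem_greedy}, the system $M \bmod U'$ has an isotropic subspace $E$ of dimension $u+1$. The form $Q|_E$ takes values in the line $U'/U$, so it has a zero.
\end{proof}

\subsection{Two equations at a time}\label{subsec_double_step}

Two applications of Lemma \ref{lem_single_step} lead from $c - 2$ equations to $c$ equations at the cost of $u(2c-1)$ variables. The next proposition, which is the main step, lowers this cost by $2c - 1 - n$.
\begin{proposition}\label{prop_double_step}
    Let $2 \leq c \leq n-1$, and let $k$ be an integer with $k + 2u - 1 \geq 1$. Then $\Prop(c-2, k, D)$ implies
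    \[ \Prop\big(c, \; k + 2u - 1, \; D + n + (u-1)(2c-1)\big). \]
\end{proposition}
\begin{proof}
    Let $Q : M \to L/U$ be an $L$-system of $c$ equations with $k + 2u - 1$ blocks and with $\dim M > D + n + (u-1)(2c-1)$. Write $M = B \perp J$, let $q$ be the given form on $B$, and choose a nonzero vector $e \in B$. Splitting off the line $Le$ from $(B, q)$, we obtain a decomposition $M = Le \perp M_0$, where $M_0$ has $k + 2u - 2$ blocks and
    \begin{equation}\label{eqn_dimension_M0}
        \dim M_0 > D + (u-1)(2c-1).
    \end{equation}
    Put $a = q(e) \in L^\times$. If $a \in U$ then $e$ is a zero of $M$, so we can assume that $a \notin U$.

    Since $c \leq n-1$, there is a nonzero element $\mu \in U$. Define $e' = (\mu/a) e$. We have $\mu/a \notin F$, because $a \notin U$. Therefore $e$ and $e'$ are linearly independent over $F$, and
    \begin{equation}\label{eqn_orthogonal_pair}
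        b(e, e') = \mu \bmod U = 0.
    \end{equation}
    Set $U_1 = U + Fa$. Since $c \geq 2$, we can choose a subspace $U_1 \leq U_2 \leq L$ such that $\dim U_2/U_1 = 1$ and $q(e') \in U_2$.

    We first claim that $M_0 \bmod U_1$ has an isotropic subspace $W_1$ of dimension $u - 1$. If $u = 1$, there is nothing to prove. Suppose that $u \geq 2$. Lemma \ref{lem_single_step} shows that $\Prop(c-1, k+u, D + u(c-1))$ holds. By Lemma \ref{lem_greedy} with $m = u-1$, it is enough that $M_0$ have $(k + u) + (u - 2)$ blocks, which it does, and that its dimension exceed
    \[ D + u(c-1) + c(u-2) = D + (u-1)(2c-1) - 1, \]
    which follows from (\ref{eqn_dimension_M0}). This proves the claim.

    Let $M_1$ be the residual system of $M_0 \bmod U_1$ with respect to $W_1$. It takes values in $L/U_1$. By Lemmas \ref{lem_blocks_survive} and \ref{lem_residual}(1), it has $k + u - 1$ blocks, and
    \[ \dim M_1 \geq \dim M_0 - c(u-1) > D + (c-1)(u-1). \]
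    We can therefore apply Lemma \ref{lem_greedy} to $M_1 \bmod U_2$, using the hypothesis $\Prop(c-2, k, D)$ and taking $m = u$. We obtain a subspace $W_2 \leq M_1$ of dimension $u$ on which the values lie in $U_2/U_1$.

    The orthogonal sum $Fe' \perp W_2$ now carries a quadratic form in $u+1$ variables with values in the line $U_2/U_1$. Let $(\alpha e', \bar{z})$ be a zero of this form, with $\alpha \in F$ and $\bar z \in W_2$. Lift $\bar{z}$ to a vector $z \in M_0$ satisfying $b(W_1, z) \subset U_1/U$, and set $y = \alpha e' + z$. By construction, $Q(y) \in U_1/U$.

    Finally, consider the subspace
    \[ E = Fe + W_1 + Fy \leq M. \]
    We claim that $\dim E = u+1$. Suppose that $\xi e + w + \eta y = 0$, with $\xi, \eta \in F$ and $w \in W_1$. Projecting to $Le$ gives $\xi e + \eta \alpha e' = 0$, hence $\xi = \eta\alpha = 0$. Projecting to $M_0$ gives $w + \eta z = 0$, hence $\eta \bar{z} = 0$. Since $(\alpha, \bar{z}) \neq (0, 0)$, we find that $\eta = 0$, and then that $w = 0$.

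    We also have $Q(E) \subset U_1/U$. Indeed, $Q(e)$, $Q(W_1)$ and $Q(y)$ all lie in $U_1/U$, while (\ref{eqn_orthogonal_pair}) and the choice of $z$ give
    \[ b(e, W_1) = 0, \qquad b(e, y) = \alpha\, b(e, e') = 0, \qquad b(W_1, y) = b(W_1, z) \subset U_1/U. \]
    Thus $Q|_E$ is a quadratic form in $u+1$ variables with values in a line. It has a zero, which is a zero of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{introthm_main}}

Put $s = \lfloor n/4 \rfloor$ and $G = s(n - 1 - 2s)$. We have
\[ (n-1)^2 - 8G = (n - 1 - 4s)^2 \in \{ 0, 1, 4 \}, \]
so $G = \lfloor (n-1)^2/8 \rfloor$. Let $(V, q)$ be an anisotropic quadratic space of dimension $N$ over $L$. Taking $U = 0$, we regard it as an $L$-system of $n$ equations. This system has $N$ blocks, has dimension $nN$, and has no zero. We must show that
\begin{equation}\label{eqn_goal}
    nN \leq u \binom{n+1}{2} - G.
\end{equation}
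If $n \leq 3$, then $G = 0$ and this follows from Proposition \ref{prop_leep}. Suppose that $n \geq 4$ and that (\ref{eqn_goal}) fails. In particular, $N > \frac{n+1}{2} u - \frac{n}{8}$.

For $0 \leq i \leq s$, define
\[ c_i = n - 1 - 2i, \qquad k_i = N - u - i(2u-1). \]
If $0 \leq i \leq s - 1$, then $2 \leq c_i \leq n - 1$, and
\[ k_i > \frac{n+1}{2} u - \frac{n}{8} - u - \left( \frac{n}{4} - 1 \right)(2u - 1) = \frac{3u}{2} + \frac{n}{8} - 1 > 0. \]
Define also
\[ D_s = u \binom{c_s + 1}{2}, \qquad D_i = D_{i+1} + n + (u-1)(2c_i - 1) \quad (0 \leq i \leq s-1). \]
Proposition \ref{prop_leep} shows that $\Prop(c_s, k_s, D_s)$ holds. Applying Proposition \ref{prop_double_step} for $i = s-1, \dots, 0$ in turn, we obtain $\Prop(c_i, k_i, D_i)$ for every $i$. In particular $\Prop(n-1, N-u, D_0)$ holds, and Lemma \ref{lem_single_step} then gives $\Prop(n, N, D_0 + un)$. Since $V$ has no zero, we conclude that $nN \leq D_0 + un$.

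It remains to compute $D_0$. Using the identity $\binom{c+1}{2} - \binom{c-1}{2} = 2c - 1$, we find
\[ D_0 = u \binom{n}{2} - \sum_{i=0}^{s-1} (2c_i - 1 - n) = u \binom{n}{2} - \sum_{i=0}^{s-1} (n - 3 - 4i) = u \binom{n}{2} - G. \]
Thus $D_0 + un = u\binom{n+1}{2} - G$, which contradicts the failure of (\ref{eqn_goal}). \qed

\subsection{Quadratically closed fields}

When $c$ is small compared with $n$, a single $L$-line contains more than two vectors that are pairwise orthogonal modulo $U$. If $F$ is quadratically closed, it is easy to use all of them. Define integers $\gamma(c)$, for $0 \leq c \leq n$, by the recursion
\[ \gamma(0) = 0, \qquad \gamma(c) = 1 + \gamma(c - d_c), \quad \text{where } d_c = \min(c, \lceil n/c \rceil). \]
\begin{proposition}\label{prop_quadratically_closed}
    Suppose that $F$ is quadratically closed. Let $U \leq L$ be an $F$-subspace of codimension $c$, and let $(V, q)$ be an anisotropic quadratic space over $L$ with $\dim_L V > \gamma(c)$. Then there is a nonzero vector $x \in V$ with $q(x) \in U$.
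\end{proposition}
\begin{proof}
    We use induction on $c$, the case $c = 0$ being clear. Let $c \geq 1$ and $d = d_c$, and write $b$ for the $L$-bilinear form with $q(x) = b(x, x)$. Choose a nonzero vector $e \in V$. We can choose nonzero vectors $e_1, \dots, e_d \in Le$, one after another, such that $b(e_i, e_j) \in U$ whenever $i \neq j$. Indeed, $e_j$ has to satisfy $(j-1)c$ linear conditions over $F$, and $(j-1)c < n$. Then
    \begin{equation}\label{eqn_diagonal}
        q\left( \sum_{i=1}^d x_i e_i \right) \equiv \sum_{i=1}^d x_i^2 q(e_i) \bmod U \qquad (x_1, \dots, x_d \in F).
    \end{equation}
    We can assume that no $q(e_j)$ lies in $U$. The $e_i$ are then linearly independent over $F$, since pairing a relation $\sum_i x_i e_i = 0$ with $e_j$ gives $x_j q(e_j) \in U$.

    Every element of $F$ is a square. If the $q(e_i)$ are linearly dependent modulo $U$, then (\ref{eqn_diagonal}) therefore provides the required vector. Otherwise $U' = U + \sum_i F q(e_i)$ has codimension $c - d$. The orthogonal complement of $Le$ in $V$ has $L$-dimension $> \gamma(c - d)$, so by induction it contains a nonzero vector $y$ with $q(y) \in U'$. Write $q(y) \equiv -\sum_i x_i^2 q(e_i) \bmod U$, and take $x = y + \sum_i x_i e_i$.
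\end{proof}
\begin{proof}[Proof of Theorem \ref{introthm_quadratically_closed}]
    Taking $U = 0$ in Proposition \ref{prop_quadratically_closed} gives $u(L) \leq \gamma(n)$. The integer $\gamma(n)$ is the number of positive terms in the sequence that starts at $n$ and continues by the rule $c \mapsto c - d_c$.

    At most one positive term is $\leq \sqrt{n}$, because $d_c = c$ for such a term. Any term $c$ with $\sqrt{n} < c < n$ lies in an interval $[n/(j+1), n/j)$ for some integer $1 \leq j < \sqrt{n}$, and then $d_c = j+1$. This interval has length $n/(j(j+1))$, so it contains at most $n/(j(j+1)^2) + 1$ such terms. Counting also the first term, we obtain
    \[ \gamma(n) \leq 2 + \sqrt{n} + n \sum_{j \geq 1} \frac{1}{j(j+1)^2}. \]
    The series equals $\sum_{j \geq 1} \frac{1}{j(j+1)} - \sum_{j \geq 1} \frac{1}{(j+1)^2} = 2 - \pi^2/6$.
\end{proof}

\section{Linear spaces on intersections of quadrics}\label{sec_linear_spaces}

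We now return to arbitrary systems. Fix $r \geq 3$, and let $M$ be a system of $r$ equations. Choosing a basis of the target, we write $b = (b_1, \dots, b_r)$, and let $A_i : M \to M^\vee$ be the linear map $x \mapsto b_i(x, -)$. If $W \leq M$ is isotropic, then $W^\perp$ is the annihilator of $\sum_i A_i W$, so
\begin{equation}\label{eqn_cost}
    \dim M - \dim M_W = \dim W + \dim \sum_{i=1}^r A_i W.
\end{equation}
In \S \ref{subsec_chains}, we find isotropic subspaces $W$ for which $A_1 W + A_2 W$ is barely larger than $W$. In \S \ref{subsec_proof_subspaces}, we use them in place of single vectors in Leep's argument.

\subsection{Chains}\label{subsec_chains}

A \emph{chain} of length $\ell \geq 1$ is a tuple $(w_0, \dots, w_{\ell-1}) \in M^\ell$ such that $A_1 w_{j+1} = A_2 w_j$ for $0 \leq j \leq \ell - 2$. We do not require the $w_j$ to be linearly independent.
\begin{lemma}\label{lem_chain_rank}
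    Let $W$ be the span of a chain of length $\ell$. Then $\dim (A_1 W + A_2 W) \leq (1 + 1/\ell) \dim W$.
\end{lemma}
\begin{proof}
    Write $F[t]_{<d}$ for the space of polynomials of degree $< d$, and put $m = \dim W$. Define linear maps $\pi : F[t]_{<\ell} \to M$ and $\pi' : F[t]_{<\ell+1} \to M^\vee$ by
    \[ \pi(t^j) = w_j, \quad \pi'(t^j) = A_1 w_j \quad (0 \leq j \leq \ell - 1), \qquad \pi'(t^\ell) = A_2 w_{\ell-1}. \]
    For every $p \in F[t]_{<\ell}$, we have $\pi'(p) = A_1 \pi(p)$ and $\pi'(tp) = A_2 \pi(p)$. The image of $\pi'$ is therefore $A_1 W + A_2 W$.

    If $m = \ell$, then this image has dimension at most $\ell + 1$, as required. If $m < \ell$, then $K = \ker \pi$ is nonzero, and $\ker \pi'$ contains $K + tK$. Considering an element of $K$ of maximal degree, we see that $\dim(K + tK) \geq \dim K + 1 = \ell - m + 1$. In this case the image of $\pi'$ has dimension at most $m$.
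\end{proof}
\begin{proposition}\label{prop_cheap_subspace}
    Let $\ell \geq 1$, and suppose that $\dim M > u r^2 \ell^4$. Then there is a nonzero isotropic subspace $W \leq M$ such that
    \[ \dim M - \dim M_W \leq (r + 1/\ell) \dim W. \]
\end{proposition}
\begin{proof}
    The chains of length $\ell$ form a subspace $H \leq M^\ell$ defined by $(\ell - 1)\dim M$ linear equations, so $\dim H \geq \dim M$. Consider the quadratic equations
    \[ b_i(w_j, w_{j'}) = 0 \qquad (1 \leq i \leq r, \; 0 \leq j \leq j' \leq \ell - 1) \]
    on $H$. Their number is $c = r\ell(\ell+1)/2 \leq r\ell^2$, and $u\binom{c+1}{2} \leq uc^2 < \dim H$. By Proposition \ref{prop_leep}, they have a nonzero solution. Its span $W$ is a nonzero isotropic subspace, and Lemma \ref{lem_chain_rank} gives
    \[ \dim \sum_{i=1}^r A_i W \leq (1 + 1/\ell) \dim W + (r-2) \dim W. \]
    The result now follows from (\ref{eqn_cost}).
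\end{proof}

\subsection{Proof of Theorem \ref{introthm_subspaces}}\label{subsec_proof_subspaces}

We construct systems $M_0, M_1, \dots$ of $r$ equations and of dimensions $N = N_0 > N_1 > \cdots$, starting with the given system. If $N_j > ur^2$, let $\ell_j \geq 1$ be the largest integer such that $ur^2 \ell_j^4 < N_j$. Choose $W_j \leq M_j$ as in Proposition \ref{prop_cheap_subspace} with $\ell = \ell_j$, and let $M_{j+1}$ be the residual system. The process stops at an index $h$ with $N_h \leq ur^2$. By Lemma \ref{lem_residual}(2), $M_0$ has an isotropic subspace of dimension $m = \sum_{j < h} \dim W_j$.

The maximality of $\ell_j$ gives $N_j \leq ur^2(\ell_j + 1)^4 \leq ur^2 (2\ell_j)^4$, so $1/\ell_j \leq 2 u^{1/4} r^{1/2} N_j^{-1/4}$. It follows that
\[ \dim W_j \geq \frac{N_j - N_{j+1}}{r + 1/\ell_j} \geq (N_j - N_{j+1}) \left( \frac{1}{r} - \frac{1}{r^2 \ell_j} \right) \geq (N_j - N_{j+1}) \left( \frac{1}{r} - \frac{2u^{1/4}}{r^{3/2}} N_j^{-1/4} \right). \]
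Since $x^{-1/4}$ is decreasing, we have
\[ \sum_{j<h} (N_j - N_{j+1}) N_j^{-1/4} \leq \int_0^N x^{-1/4} \, dx = \frac{4}{3} N^{3/4}. \]
Summing over $j$, and using $\frac{8}{3} \leq r^{3/2}$, we obtain
\[ m \geq \frac{N - ur^2}{r} - \frac{8}{3 r^{3/2}}\, u^{1/4} N^{3/4} \geq \frac{N}{r} - ru - u^{1/4} N^{3/4}, \]
as required. \qed

\end{document}
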